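\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}
\numberwithin{equation}{section}

\title{Preventing concentration by mixing:\\ a short proof by averaging in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Hopf and Rodrigo proved that a fast relaxation enhancing flow prevents blowup in aggregation equations with singular kernels and fractional diffusion on the torus. We give a short, self-contained proof of their theorem in its full range of parameters. The proof rests on one bilinear estimate and one averaging estimate, the latter applied directly to the nonlinear solution on a single time interval. It needs no enhanced relaxation theorem, no comparison with the linear evolution and no iteration of time steps. The same argument yields their result for the Keller--Segel model in dimension $d\ge4$, for $L^p$ data with any finite $p>d/2$.
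\end{abstract}

\section{Introduction}\label{sec:intro}

This note is about the ability of a steady incompressible flow to keep an aggregating density from concentrating. On the torus $\T^d=\R^d/\mathbb{Z}^d$, $d\ge2$, we consider
\begin{equation}\label{eq:main}
 \partial_t\rho+Au\cdot\nabla\rho=-\Lambda^\gamma\rho+\nabla\cdot(\rho\,\nabla K\ast\rho),
 \qquad \rho(0)=\rho_0 .
\end{equation}
The vector field $u=u(x)$ is smooth and divergence-free, $A$ is its amplitude, and $\Lambda^\gamma$ is the Fourier multiplier with symbol $|k|^\gamma$. The periodic kernel $K$ is smooth away from the origin, near which $\nabla K(x)\sim x/|x|^{2+a}$ with $0\le a<d-1$. The datum $\rho_0$ is real-valued and may change sign.

\paragraph{Mean and scaling.}
The equation preserves the mean $\bar\rho=\int_{\T^d}\rho_0$, but this does not rule out singularities: for $A=0$, $a=0$ and $1<\gamma\le2$, some smooth solutions blow up \cite[Appendix~A]{HR}. Under the scaling $\rho\mapsto\lambda^{\gamma-2+d-a}\rho(\lambda^\gamma t,\lambda x)$ of the homogeneous problem without flow, the $L^2$ norm is subcritical when $\gamma>2+a-\frac d2$. We work in the range
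\begin{equation}\label{eq:range}
 \gamma>\max\Big\{2+a-\frac d2,\;1\Big\}.
\end{equation}

\paragraph{Background and results.}
Constantin, Kiselev, Ryzhik and Zlato\v{s} \cite{CKRZ} characterised in spectral terms the flows which, at large amplitude, make the heat equation relax arbitrarily fast. Kiselev and Xu \cite{KX} showed that these flows suppress blowup for the Keller--Segel model in dimensions two and three. Hopf and Rodrigo extended this to \eqref{eq:main} in the range \eqref{eq:range} \cite[Theorem~4.5]{HR}, and to the Keller--Segel model in higher dimensions \cite[Theorem~4.6]{HR}. We reprove these two results as Theorems~\ref{thm:main} and~\ref{thm:KS}. In the second we also remove the additional condition $p>\frac{4d}{d+2}$ imposed in \cite{HR} for $d=4,5$.

The proof of the first result in \cite{HR} has three parts. The Kato--Ponce inequality gives a continuation criterion and a short-time bound. The linear theorem of \cite{CKRZ}, which relies on the RAGE theorem, is extended to fractional diffusion by means of a Littlewood--Paley estimate for the transport equation. Finally, on successive time steps, either the dissipation is shown to be large or the solution is compared with that of the linear equation.

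Later work has shortened parts of this scheme. Wei \cite{Wei} found a short proof of the linear theorem through a resolvent bound and a Gearhart--Pr\"uss type theorem. Iyer, Xu and Zlato\v{s} \cite{IXZ} gave an abstract form of the two-case comparison, assuming an $L^2$ bound on the nonlinearity that is not available here for $\gamma<2$. Shi and Wang \cite{SW} and Shi \cite{Shi} reached smaller $\gamma$ for more regular data using nonlinear maximum principles, with Wei's theorem replacing RAGE in \cite{Shi}. We do not treat that range.

Our proof bypasses the linear advection-diffusion equation. Its key step, Proposition~\ref{prop:avg}, applies to an arbitrary mean-zero function $\theta(t,x)$. It says that if $\theta$ is bounded in $H^{\gamma/2}$ and $(\partial_t+Au\cdot\nabla)\theta$ is bounded in $H^{-\gamma}$, both on average in time, then $\theta$ is small on average when $A$ is large. On an interval where the $L^2$ norm of a solution rises between two fixed levels, both bounds come from the energy inequality and the equation. Hence no such interval exists.

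The closest earlier argument is Wei's. Lemma~\ref{l:gap} adapts the compactness argument of \cite[Section~3]{Wei}, and the use of a time cutoff with Plancherel's theorem comes from \cite[Section~2]{Wei}, which builds on Helffer and Sj\"ostrand \cite{HS}. Our change is to take the diffusion out of the operator and to measure the error in a negative Sobolev norm. Diffusion and aggregation then become a single bounded source term. Estimates of this form are familiar from the space-time Poincar\'e inequalities of kinetic theory \cite{AAMN}. Intervals on which the $L^2$ norm crosses between two levels were used for a Keller--Segel system by Hu, Kiselev and Yao \cite{HKY}.

\paragraph{What is used about $K$.}
We have $\nabla K\in L^{p_0}$ whenever $1<p_0<\frac d{1+a}$. By \eqref{eq:range} we can fix such a $p_0$ with $\gamma>1+\frac d{p_0}-\frac d2$. If $p_0>2$ we replace it by $2$, which is allowed since $\gamma>1$ and $\|\nabla K\|_{L^2}\le\|\nabla K\|_{L^{p_0}}$. Thus $1<p_0\le2$, and we fix $\sigma$ with
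\begin{equation}\label{eq:sigma}
 1\le 1+d\Big(\frac1{p_0}-\frac12\Big)<\sigma<\gamma .
\end{equation}
Nothing else about $K$ will be needed.

\paragraph{Notations.}
We write $f=\sum_{k\in\mathbb{Z}^d}\hat f(k)e^{2\pi ik\cdot x}$, $\langle k\rangle=(1+|k|^2)^{1/2}$ and $\|f\|_{H^s}=\|\langle k\rangle^s\hat f\|_{\ell^2}$. The exponent conjugate to $p$ is $p'$. For a compact interval $I$, we denote its length by $|I|$ and its middle third by $I'$. All constants may depend on $d,\gamma,p_0$ and $\sigma$.

\paragraph{Outline.}
Section~\ref{sec:aux} contains the bilinear estimate. From it, Section~\ref{sec:apriori} derives local existence, smoothing and the energy inequality. The averaging estimate and the two theorems are proved in Section~\ref{sec:supp}.

\section{Auxiliary tools}\label{sec:aux}

Inspection of the symbol $\langle k\rangle^re^{-t|k|^\gamma}$ gives
\begin{equation}\label{eq:heat}
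 \|e^{-t\Lambda^\gamma}f\|_{H^{s+r}}\le C_r\,(1+t^{-r/\gamma})\,\|f\|_{H^s}
 \qquad(s\in\R,\ r\ge0,\ t>0).
\end{equation}
The next lemma shows that the aggregation term $N(f,g):=\nabla\cdot(f\,\nabla K\ast g)$ costs at most $\sigma$ derivatives.

\begin{lemma}[Bilinear estimate]\label{l:bil}
For every $s\ge0$ and all $f,g\in H^s$,
\[
 \|N(f,g)\|_{H^{s-\sigma}}\le C_s\|\nabla K\|_{L^{p_0}}
 \big(\|f\|_{H^s}\|g\|_{L^2}+\|f\|_{L^2}\|g\|_{H^s}\big).
\]
\end{lemma}

\begin{proof}
Put $m=|\widehat{\nabla K}|$ and $q=p_0'\ge2$. The Hausdorff--Young inequality gives $\|m\|_{\ell^q}\le C\|\nabla K\|_{L^{p_0}}$. By \eqref{eq:sigma}, $\langle k\rangle^{1-\sigma}\in\ell^r$ for $\frac1r=\frac12-\frac1q=\frac1{p_0}-\frac12$. For sequences $b,c\in\ell^2$, the inequalities of H\"older, Young and again H\"older therefore yield
\[
 \big\|\langle k\rangle^{1-\sigma}\,(b\ast(mc))\big\|_{\ell^2}
 \le C\|b\ast(mc)\|_{\ell^q}
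 \le C\|b\|_{\ell^2}\|mc\|_{\ell^{2q/(q+2)}}
 \le C\|b\|_{\ell^2}\|m\|_{\ell^q}\|c\|_{\ell^2}.
\]
Apply this to the two terms on the right of
\[
 \langle k\rangle^{s-\sigma}\big|\widehat{N(f,g)}(k)\big|
 \le C_s\langle k\rangle^{1-\sigma}\sum_{l}\big(\langle k-l\rangle^s+\langle l\rangle^s\big)\,
 |\hat f(k-l)|\,m(l)\,|\hat g(l)| . \qedhere
\]
\end{proof}

\section{$L^2$ a priori estimates}\label{sec:apriori}

\subsection{A blowup criterion}

Local existence and smoothing follow from the usual fixed point argument for semilinear parabolic equations.

\begin{lemma}[Local solutions]\label{l:local}
For all $A\in\R$ and $\rho_0\in L^2$ there are $T^*\in(0,\infty]$ and a solution
\[
 \rho\in C([0,T^*),L^2)\cap C^\infty((0,T^*)\times\T^d)
\]
of \eqref{eq:main} with constant mean $\bar\rho$. If $\|\rho(t)\|_{L^2}$ is bounded on $[0,T^*)$, then $T^*=\infty$.
\end{lemma}

\begin{proof}
Let $F(\rho)=N(\rho,\rho)-A\nabla\cdot(u\rho)$. By Lemma~\ref{l:bil}, and because $\sigma\ge1$,
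\begin{equation}\label{eq:F}
 F:H^s\to H^{s-\sigma}\ \text{ is Lipschitz on bounded sets, for every }s\ge0 .
\end{equation}
Consider Duhamel's formula
\begin{equation}\label{eq:duh}
 \rho(t)=e^{-(t-t_0)\Lambda^\gamma}\rho(t_0)+\int_{t_0}^te^{-(t-\tau)\Lambda^\gamma}F(\rho(\tau))\,d\tau ,
\end{equation}
first with $t_0=0$. On the ball of radius $\|\rho_0\|_{L^2}+1$ in $C([0,T],L^2)$, $T\le1$, the integral term has size and Lipschitz constant $O(T^{1-\sigma/\gamma})$, by \eqref{eq:heat} and \eqref{eq:F}. So there is a unique fixed point for some $T>0$ that depends on $\rho_0$ only through an upper bound for $\|\rho_0\|_{L^2}$. Continuing this solution gives a maximal time $T^*$ and the stated criterion. The mean is constant because $F$ is a divergence.

Let $\kappa=(\gamma-\sigma)/2$ and suppose that $\rho\in C((0,T^*),H^s)$ for some $s\ge0$. Since $\sigma+\kappa<\gamma$, the bound \eqref{eq:heat} with $r=\sigma+\kappa$ is integrable at $t=0$. Hence \eqref{eq:duh}, with $t_0>0$ arbitrary, gives $\rho\in C((0,T^*),H^{s+\kappa})$. By induction, $\rho\in C((0,T^*),H^s)$ for every $s$. Differentiating $\partial_t\rho=-\Lambda^\gamma\rho+F(\rho)$ in $t$ gives the same for all time derivatives.
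\end{proof}

\subsection{Local control}

The following two bounds are uniform in the amplitude of the flow.

\begin{lemma}[Energy and transport bounds]\label{l:energy}
For each $R>0$ there is $M=M(R,\|\nabla K\|_{L^{p_0}})\ge1$, independent of $A$, with the following property. At every time $t\in(0,T^*)$ at which $\|\rho(t)\|_{L^2}\le R$, the function $\theta=\rho-\bar\rho$ satisfies
\begin{equation}\label{eq:two}
 \frac d{dt}\|\theta\|_{L^2}^2+\|\theta\|_{H^{\gamma/2}}^2\le M,
 \qquad
 \|\partial_t\theta+Au\cdot\nabla\theta\|_{H^{-\gamma}}^2\le M .
\end{equation}
\end{lemma}

\begin{proof}
Test \eqref{eq:main} with $\rho$. The flow drops out, and Lemma~\ref{l:bil} with $s=\sigma/2$ gives
\[
 \frac d{dt}\|\theta\|_{L^2}^2+2\|\Lambda^{\gamma/2}\rho\|_{L^2}^2
 \le2\|N(\rho,\rho)\|_{H^{-\sigma/2}}\|\rho\|_{H^{\sigma/2}}
 \le C_1\|\rho\|_{H^{\sigma/2}}^2,
\]
where $C_1=CR\|\nabla K\|_{L^{p_0}}$. Since $\sigma<\gamma$, there is $C_2=C_2(C_1)$ such that $C_1\langle k\rangle^\sigma+\langle k\rangle^\gamma\le2|k|^\gamma+C_2$ for all $k$. Multiplying by $|\hat\rho(k)|^2$ and summing, we obtain the first bound for any $M\ge C_2R^2$. For the second, Lemma~\ref{l:bil} with $s=0$ gives
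\[
 \|\partial_t\theta+Au\cdot\nabla\theta\|_{H^{-\gamma}}
 =\|-\Lambda^\gamma\rho+N(\rho,\rho)\|_{H^{-\gamma}}\le R+C\|\nabla K\|_{L^{p_0}}R^2. \qedhere
\]
\end{proof}

\section{Prevention of blowup}\label{sec:supp}

Let $\Phi_t$ be the volume-preserving flow generated by $u$, and let $U^tf=f\circ\Phi_t^{-1}$.

\begin{definition}[{\cite[Definition~4.1]{HR}}]
The field $u$ is \emph{$\gamma$-relaxation enhancing} ($\gamma$-RE) if every eigenfunction of $U^1$ that belongs to $H^{\gamma/2}(\T^d)$ is constant.
\end{definition}

Weakly mixing flows have this property for every $\gamma$. The definition enters the proof only through the next lemma.

\begin{lemma}[No approximate eigenfunctions]\label{l:gap}
Let $u$ be $\gamma$-RE. For each $\varepsilon>0$ there is $C_\varepsilon=C_\varepsilon(u)$ such that
\begin{equation}\label{eq:gap}
 \|f\|_{L^2}^2\le\varepsilon\|f\|_{H^{\gamma/2}}^2+C_\varepsilon\|i\lambda f+u\cdot\nabla f\|_{H^{-\gamma}}^2
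\end{equation}
for all $\lambda\in\R$ and all complex-valued $f\in H^{\gamma/2}$ of mean zero.
\end{lemma}

\begin{proof}
Otherwise there are $\lambda_n\in\R$ and mean-zero functions $f_n$ with
\[
 \|f_n\|_{L^2}=1,\qquad \|f_n\|_{H^{\gamma/2}}^2\le1/\varepsilon,\qquad
 i\lambda_nf_n+u\cdot\nabla f_n\to0\ \text{ in }H^{-\gamma}.
\]
By Rellich's theorem, a subsequence converges in $L^2$ to some $f\in H^{\gamma/2}$ of mean zero and with $\|f\|_{L^2}=1$. As $\gamma\ge1$, we have $u\cdot\nabla f_n\to u\cdot\nabla f$ in $H^{-\gamma}$, and so $i\lambda_nf_n\to-u\cdot\nabla f$ in $H^{-\gamma}$. Since $f_n\to f\ne0$, the $\lambda_n$ are bounded, and $u\cdot\nabla f=-i\lambda f$ for some $\lambda\in\R$.

For smooth $\varphi$, the function $y(t)=\int(U^tf)\,\varphi=\int f\,(\varphi\circ\Phi_t)$ then satisfies
\[
 y'(t)=\int f\;u\cdot\nabla(\varphi\circ\Phi_t)=i\lambda y(t).
\]
Thus $U^1f=e^{i\lambda}f$. Since $f$ is not constant, this contradicts the $\gamma$-RE property.
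\end{proof}

Because \eqref{eq:gap} is uniform in $\lambda$, it can be applied to all time frequencies at once.

\begin{proposition}[Averaging estimate]\label{prop:avg}
Let $u$ be $\gamma$-RE, $M\ge1$ and $\delta>0$. There is $A_0=A_0(M,\delta,u)$ such that the following holds for all $A\ge A_0$. If $\theta\in C^\infty(I\times\T^d)$ has spatial mean zero at each time and
\[
 |I|\ge\frac1M,\qquad
 \int_I\|\theta\|_{H^{\gamma/2}}^2\,dt\le M|I|,\qquad
 \int_I\|\partial_t\theta+Au\cdot\nabla\theta\|_{H^{-\gamma}}^2\,dt\le M|I|,
\]
then $\int_{I'}\|\theta\|_{L^2}^2\,dt\le\delta|I|$.
\end{proposition}

\begin{proof}
Let $\chi(t)$ be the continuous function that equals $1$ on $I'$, vanishes outside $I$ and is affine on the two outer thirds of $I$. Then $|\chi'|\le3M$. Put $g=\chi\theta$ and
\[
 G=\partial_tg+Au\cdot\nabla g=\chi'\theta+\chi\,(\partial_t\theta+Au\cdot\nabla\theta).
\]
By hypothesis, $\int_\R\|G\|_{H^{-\gamma}}^2\,dt\le(3M+1)^2M|I|\le16M^3|I|$. The Fourier transforms of $g$ and $G$ in time are related by
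\[
 i\frac\omega A\,\tilde g(\omega)+u\cdot\nabla\tilde g(\omega)=\frac1A\,\tilde G(\omega).
\]
Apply \eqref{eq:gap} with $f=\tilde g(\omega)$ and $\lambda=\omega/A$, integrate in $\omega$, and use Plancherel's theorem:
\[
 \int_{I'}\|\theta\|_{L^2}^2\,dt
 \le\varepsilon\int_\R\|g\|_{H^{\gamma/2}}^2\,dt+\frac{C_\varepsilon}{A^2}\int_\R\|G\|_{H^{-\gamma}}^2\,dt
 \le\Big(\varepsilon M+\frac{16M^3C_\varepsilon}{A^2}\Big)|I| .
\]
It suffices to take $\varepsilon=\delta/(2M)$ and $A_0=(32M^3C_\varepsilon/\delta)^{1/2}$.
\end{proof}

We can now prove the main theorem of \cite{HR}.

\begin{theorem}[Prevention of blowup, fractional diffusion]\label{thm:main}
Assume \eqref{eq:range}, and let $u$ be smooth, divergence-free and $\gamma$-RE. Given $\rho_0\in L^2(\T^d)$, there is a threshold
\[
 A_0=A_0\big(\|\rho_0-\bar\rho\|_{L^2},\bar\rho,u,\|\nabla K\|_{L^{p_0}}\big)
\]
such that for every $A\ge A_0$, problem \eqref{eq:main} has a global solution
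\[
 \rho\in C_b([0,\infty),L^2)\cap C^\infty((0,\infty)\times\T^d).
\]
\end{theorem}

The idea is that, while the $L^2$ norm grows, the average dissipation must stay bounded. A fast flow allows this only if $\rho$ is close to its mean on average.

\begin{proof}
Let $B=\|\rho_0-\bar\rho\|_{L^2}$ and $R=(\bar\rho^2+B^2+2)^{1/2}$. Take $M$ from Lemma~\ref{l:energy}, and take $A_0=A_0(M,\frac14,u)$ from Proposition~\ref{prop:avg}. For $A\ge A_0$, let $\rho$ be the solution from Lemma~\ref{l:local} and put $\theta=\rho-\bar\rho$. By that lemma, it is enough to show that $\|\theta(t)\|_{L^2}^2<B^2+2$ on $[0,T^*)$.

Suppose not. Let $t_2$ be the first time at which $\|\theta\|_{L^2}^2=B^2+2$, and let $t_1\in(0,t_2)$ be the last earlier time at which $\|\theta\|_{L^2}^2=B^2+1$. On $I=[t_1,t_2]$ the solution is smooth, $\|\theta\|_{L^2}\ge1$ and $\|\rho\|_{L^2}\le R$. Integrating \eqref{eq:two} over $I$ gives
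\[
 1+\int_I\|\theta\|_{H^{\gamma/2}}^2\,dt\le M|I|,
 \qquad
 \int_I\|\partial_t\theta+Au\cdot\nabla\theta\|_{H^{-\gamma}}^2\,dt\le M|I| .
\]
In particular $|I|\ge1/M$, so all three hypotheses of Proposition~\ref{prop:avg} hold. We conclude that
\[
 \frac{|I|}3\le\int_{I'}\|\theta\|_{L^2}^2\,dt\le\frac{|I|}4,
\]
a contradiction.
\end{proof}

\begin{remarks*}\leavevmode
\begin{enumerate}[(i)]
\item The threshold is $A_0=(128M^3C_\varepsilon)^{1/2}$ with $\varepsilon=1/(8M)$. It depends on the flow only through this one constant in \eqref{eq:gap}.
\item The proof applies to the periodic Green function, for which $a=d-2$. It therefore covers the Keller--Segel model with diffusion $-\Lambda^\gamma$ for every $\gamma>d/2$.
\end{enumerate}
\end{remarks*}

For classical diffusion and $d\ge4$, the $L^2$ norm is no longer subcritical for the Keller--Segel model
\begin{equation}\label{eq:KS}
 \partial_t\rho+Au\cdot\nabla\rho=\Delta\rho+\nabla\cdot\big(\rho\,V(\rho)\big),
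 \qquad V(g):=\nabla\Delta^{-1}\Big(g-\int_{\T^d}g\Big).
\end{equation}
The second theorem of \cite{HR} follows by applying the same averaging estimate on an interval where an $L^p$ norm grows.

\begin{theorem}[Prevention of blowup, Keller--Segel model]\label{thm:KS}
Let $d\ge4$ and $\frac d2<p<\infty$, and let $u$ be smooth, divergence-free and $2$-RE. Given $\rho_0\in L^p(\T^d)$, there is $A_0=A_0(\|\rho_0-\bar\rho\|_{L^p},\bar\rho,u,p)$ such that for every $A\ge A_0$, equation \eqref{eq:KS} has a solution
\[
 \rho\in C_b([0,\infty),L^p)\cap C^\infty((0,\infty)\times\T^d)\quad\text{with }\rho(0)=\rho_0 .
\]
\end{theorem}

\begin{proof}
\emph{Local solutions.} We use the Bessel potential spaces $H^{s,p}=(1-\Delta)^{-s/2}L^p$. They form a complex interpolation scale in $s$ and equal $W^{s,p}$ for integer $s\ge0$. On them, $e^{t\Delta}$ is strongly continuous and satisfies \eqref{eq:heat} with $\gamma=2$. See \cite[Chapters~13 and~15]{Taylor} for these standard facts.

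Since $p>d/2$, we have $W^{1,p}\subset L^n$ for some $n\in(d,\infty)$. Let $\frac1\ell=\frac1p+\frac1n$, so that $1<\ell<p$. For integer $s\ge0$, the operator $V$ maps $W^{s,p}$ into $W^{s+1,p}\subset W^{s,n}$. By the Leibniz rule and Sobolev embedding, $(f,g)\mapsto fV(g)$ is then bounded from $W^{s,p}\times W^{s,p}$ to $W^{s,\ell}\subset H^{s-d/n,p}$. Bilinear complex interpolation \cite[Theorem~4.4.1]{BL} shows that it is bounded from $H^{s,p}\times H^{s,p}$ to $H^{s-d/n,p}$ for all real $s\ge0$. So \eqref{eq:F} holds in the scale $H^{s,p}$, now with $\sigma=1+\frac dn<2$. The proof of Lemma~\ref{l:local} therefore applies with $L^p$ in place of $L^2$, and it remains to bound $\|\rho(t)\|_{L^p}$.

\emph{The global bound.} Let $B=\|\rho_0-\bar\rho\|_{L^p}+|\bar\rho|+1$ and $\theta=\rho-\bar\rho$. Below, $C$ depends only on $B$, $p$ and $d$. Suppose that $\|\rho\|_{L^p}^p$ reaches $B^p+1$. As before, there is an interval $I\subset(0,T^*)$ on which it rises from $B^p$ to $B^p+1$ and stays between these values. On $I$ we have $1\le\|\theta\|_{L^p}\le C$. As $p>2$, the bilinear bound with $s=0$ also gives
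\begin{equation}\label{eq:KSweak}
 \|\partial_t\theta+Au\cdot\nabla\theta\|_{H^{-2}}\le C\quad\text{on }I.
\end{equation}

For $r\in\{2,p\}$, put $h=|\rho|^{r/2}$ and test \eqref{eq:KS} with $r|\rho|^{r-2}\rho$. Since $\nabla\cdot V(\rho)=\theta$,
\[
 \frac d{dt}\|\rho\|_{L^r}^r+\frac{4(r-1)}r\|\nabla h\|_{L^2}^2=(r-1)\int h^2\theta\le C\|h\|_{L^{2p'}}^2 .
\]
The condition $p>d/2$ means that $2p'<\frac{2d}{d-2}$. By the Gagliardo--Nirenberg and Young inequalities, the right side is thus at most $\|\nabla h\|_{L^2}^2+C\|h\|_{L^2}^2$. As $\|h\|_{L^2}\le C$, we obtain
\begin{equation}\label{eq:KSen}
 \frac d{dt}\|\rho\|_{L^r}^r+\big\||\rho|^{r/2}\big\|_{H^1}^2\le C\quad\text{on }I .
\end{equation}
Integrate \eqref{eq:KSen} over $I$, first for $r=p$ and then for $r=2$. Using $H^1\subset L^{2p'}$, we find in turn
\[
 |I|\ge\frac1C,\qquad
 \int_I\|\theta\|_{L^{pp'}}^p\,dt\le C|I|,\qquad
 \int_I\|\theta\|_{H^1}^2\,dt\le C+C|I|\le C|I| .
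\]
Together with \eqref{eq:KSweak}, these bounds allow us to apply Proposition~\ref{prop:avg} with $\gamma=2$. For any $\delta>0$ and all $A\ge A_0(C,\delta,u)$, it follows that
\[
 \int_{I'}\big(\delta^{-1}\|\theta\|_{L^2}^2+\|\theta\|_{L^{pp'}}^p\big)\,dt\le C|I| .
\]
Hence at some time in $I'$ we have both $\|\theta\|_{L^2}^2\le C\delta$ and $\|\theta\|_{L^{pp'}}\le C$. Since $2<p<pp'$, H\"older's inequality gives $\alpha=\alpha(p)\in(0,1)$ such that, at this time,
\[
 1\le\|\theta\|_{L^p}\le\|\theta\|_{L^2}^\alpha\|\theta\|_{L^{pp'}}^{1-\alpha}\le C\delta^{\alpha/2}.
\]
This is false once $\delta=\delta(B,p,d)$ is small enough. For that $\delta$ and $A\ge A_0(C,\delta,u)$, we therefore have $\|\rho\|_{L^p}^p<B^p+1$ on $[0,T^*)$, and $T^*=\infty$.
\end{proof}

\end{document}
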